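# Accuracy matrices in generalized broadcasting of a quantum system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the accuracy matrix from measurements to channels with any number $M$ of quantum outputs, and derive the trade-off relations between the receivers. For a qubit in any mixed state we obtain the complete trade-off. The receivers can reach accuracy matrices $K_1,\dots,K_M$ if and only if $K_m\le\xi_mI+S$ for some $\xi_m\ge0$ and $S\ge0$ with $\sum_m\xi_m+\mathrm{Sp}\,S\le1$. A random choice between forwarding the qubit and measuring it is therefore always optimal. For a $d$-level system we prove that the traces of the accuracy matrices sum to at most $(d-1)\max\{M,\mu\}$, where $\mu\in[d+1,2d-1]$ is determined by the spectrum of the state. This contains the Gill–Massar inequality as a special case, and it yields the exact region of mean accuracies at the maximally mixed state. As applications we obtain tight relations between measurement accuracy and back-action, and a sharp no-cloning inequality for every dimension and every full-rank state.

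## I. Introduction

The information in an unknown quantum state cannot be shared freely. Noncommuting observables cannot be measured together without error, a measurement degrades the state it acts on, and a state cannot be copied. Sagawa and Ueda [1] described all three limitations for a qubit by one object, the $3\times3$ accuracy matrix $\chi$ of a positive operator-valued measure (POVM). From the bound $\mathrm{Sp}\,\chi\le1$ on its trace they derived
$$\varepsilon_A\varepsilon_B\ge\sin^2\theta \tag{1}$$
for the errors in two directions at angle $\theta$. They also obtained a relation for three directions, a relation between error and back-action, and the no-cloning inequality $C_{\rm P}C_{\rm Q}\ge2/3$. They left open the case of equality in the last inequality and a full treatment of higher dimensions.

The accuracy matrix is a normalized Fisher information matrix, and its theory for a classical measurement record is well developed. The Gill–Massar inequality [2],
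$$\mathrm{Sp}\,\chi\le d-1, \tag{2}$$
holds for every POVM on a $d$-level system, and for $d=2$ it is the only constraint. Error relations in higher dimensions [3,4], semidefinite and conic bounds [5,6], and an incompatibility criterion [7] are also available.

Back-action and cloning involve outputs that are still quantum, and for these the known results are partial. Watanabe and Ueda [8] and Shitara, Kuramochi and Ueda [9] bounded the loss of quantum Fisher information caused by a measurement. The sharing of quantum Fisher information has been studied for one parameter [10], for particular cloning machines [11], and for two conjugate parameters of a pure probe [12]. Zhang and Nechita [13] turned the criterion of Ref. [7] into a necessary condition for channels to be compatible. Closest to the present work is Reid's monogamy relation for steering [14], which is equivalent to $\sum_{m=1}^3\mathrm{Sp}\,\chi_m\le3$ for three receivers of a maximally mixed qubit. To our knowledge, the set of accuracy matrices that several quantum receivers can reach together has not been determined, even for a qubit.

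In this paper, we determine this set for a qubit, for every full-rank state and any number of receivers. For two receivers the result says that relation (1), imposed on all pairs of directions, is sufficient as well as necessary. For a $d$-level system we strengthen (2) to an inequality for quantum outputs. At the maximally mixed state it says that any $d+1$ receivers satisfy
$$\sum_{m=1}^{d+1}\mathrm{Sp}\,\chi_m\le d^2-1. \tag{3}$$
Copying one measurement record to all of them gives back (2). We also show that $2d-1$ receivers obey (2) on average at every full-rank state, and that no smaller number does.

Section II describes broadcasting, and Sec. III defines the accuracy matrix of a channel. The trade-off relations are proved in Sec. IV. Section V applies them to back-action, cloning and tomography, and Sec. VI concludes. Two calculations are placed in the Appendices.

## II. Broadcasting of a Quantum System

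We consider a $d$-level system, $d\ge2$, near a state
$$\rho=\sum_{i=1}^dp_i|i\rangle\langle i|,\qquad p_1\ge\dots\ge p_d>0 .$$
All Hilbert spaces are finite dimensional. As in Ref. [1], tr is the trace of an operator and Sp is the trace of a real matrix. The corresponding identities are $\hat I$ and $I$.

The Hermitian operators $L$ with $\mathrm{tr}(\rho L)=0$ form a real space of dimension $d^2-1$, with inner product $\mathrm{Re}\,\mathrm{tr}(\rho LL')$. We fix an orthonormal basis $\{L_\alpha\}$ and associate with $\boldsymbol a\in\mathbb R^{d^2-1}$ the observable and the change of state
$$L_{\boldsymbol a}=\sum_\alpha a_\alpha L_\alpha,\qquad \delta_{\boldsymbol a}\rho=\tfrac12(\rho L_{\boldsymbol a}+L_{\boldsymbol a}\rho).$$
Every traceless Hermitian change of $\rho$ arises in this way. For $\rho=\hat I/2$ we may take the Pauli matrices as the basis.

A *broadcast* to $M$ receivers is a channel from the system to $\mathcal H_1\otimes\dots\otimes\mathcal H_M$. Receiver $m$ sees the marginal channel $\Lambda_m$. The output dimensions are arbitrary, and the channel may depend on the reference point $\rho$. Three examples will be used repeatedly.

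**Example 1** (*measurement*). A POVM $\mathbf E=\{E_k\}$ is performed, and its outcome is sent to every receiver.

**Example 2** (*forwarding*). The system is handed to one receiver, and the others get a fixed state.

**Example 3** (*announced mixture*). One of several broadcasts is chosen at random, and the choice is told to every receiver.

## III. Accuracy Matrix

### A. Definition

**Definition 1** (*accuracy matrix*). The accuracy matrix of a channel $\Lambda$ at $\rho$ is the real symmetric matrix $\chi(\Lambda)$ given by
$$\boldsymbol a\cdot\chi(\Lambda)\boldsymbol a=\max_{X=X^\dagger}\Big\{2\,\mathrm{tr}[X\Lambda(\delta_{\boldsymbol a}\rho)]-\mathrm{tr}[X^2\Lambda(\rho)]\Big\}. \tag{4}$$
For a broadcast we write $\chi_m=\chi(\Lambda_m)$, and we call $\bar\chi_m=\mathrm{Sp}\,\chi_m/(d^2-1)$ the mean accuracy.

Since $\rho>0$, the operator $\Lambda(\delta_{\boldsymbol a}\rho)$ lives on the support of $\omega=\Lambda(\rho)$. The maximum is attained at the solution $X_{\boldsymbol a}$ of $\omega X+X\omega=2\Lambda(\delta_{\boldsymbol a}\rho)$ on that support. This solution is linear in $\boldsymbol a$, and
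$$\boldsymbol a\cdot\chi\boldsymbol a=\mathrm{tr}(\omega X_{\boldsymbol a}^2)=\mathrm{tr}[X_{\boldsymbol a}\Lambda(\delta_{\boldsymbol a}\rho)]. \tag{5}$$
Thus $\chi$ is the symmetric-logarithmic-derivative Fisher information matrix [15] of the output, in coordinates where that of the input is $I$.

For a POVM, Eq. (4) gives
$$\boldsymbol a\cdot\chi(\mathbf E)\boldsymbol a=\sum_k\frac{[\mathrm{tr}(E_k\,\delta_{\boldsymbol a}\rho)]^2}{\mathrm{tr}(E_k\rho)} . \tag{6}$$
With $\rho=\hat I/2$ and $E_k=r_k(\hat I+\boldsymbol v_k\cdot\boldsymbol\sigma)$, this is the matrix $\sum_kr_k\boldsymbol v_k\boldsymbol v_k^{\rm T}$ of Ref. [1].

### B. Accuracy parameter in a specific direction

**Definition 2** (*accuracy and error*). For $K\ge0$ and a unit vector $\boldsymbol n$, let $K(\boldsymbol n)$ be the largest $c$ such that $K\ge c\,\boldsymbol n\boldsymbol n^{\rm T}$. It equals $1/(\boldsymbol n\cdot K^{-1}\boldsymbol n)$ if $\boldsymbol n$ lies in the range of $K$, and zero otherwise. The accuracy of a channel in direction $\boldsymbol n$ is $\chi(\boldsymbol n)$, and its error is $\varepsilon(\boldsymbol n)=1/\chi(\boldsymbol n)-1$.

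For a qubit POVM at $\rho=\hat I/2$, these are the parameters of Ref. [1].

### C. Basic properties

The following facts are known [2,16].

**Lemma 1.**

(a) The identity channel has $\chi=I$, and $\chi(\Phi\circ\Lambda)\le\chi(\Lambda)$ for every channel $\Phi$.

(b) A projection measurement of $X_{\boldsymbol a}$ on the output preserves $\boldsymbol a\cdot\chi\boldsymbol a$.

(c) The accuracy matrix of an announced mixture is the average of the accuracy matrices of its components.

(d) Every POVM satisfies (2), with equality for a measurement in an eigenbasis of $\rho$. For $d=2$ and a unit vector $\boldsymbol n$, the projection measurement of $L_{\boldsymbol n}$ has $\chi=\boldsymbol n\boldsymbol n^{\rm T}$.

**Proof.** For the identity channel, $X_{\boldsymbol a}=L_{\boldsymbol a}$. The rest of (a) follows from (4) and $\Phi^\dagger(X)^2\le\Phi^\dagger(X^2)$. In (b), the maximizer is still available after the measurement. In (c), the maximization splits over the announced blocks.

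Inequality (2) is proved in Ref. [2]. By (6), an eigenbasis measurement has as its accuracy matrix the projection onto the $d-1$ diagonal directions. The last statement follows from (b) and (2). ∎

## IV. Trade-off Relations for Generalized Broadcasting

This section contains the main results.

### A. Qubit system

Let $\mathcal W_M$ be the compact convex set of tuples of real symmetric $3\times3$ matrices $(W_1,\dots,W_M)$ with
$$W_m\ge0,\qquad \mathrm{Sp}\,W_m\le1,\qquad W_0\equiv I-\sum_{m=1}^MW_m\ge0 .$$

**Theorem 1** (*complete trade-off relation*). Let $d=2$, and let $K_1,\dots,K_M\ge0$. The following are equivalent.

(i) Some broadcast has $\chi_m\ge K_m$ for every $m$.

(ii) $\sum_m\mathrm{Sp}(W_mK_m)\le1$ for every $(W_1,\dots,W_M)\in\mathcal W_M$.

(iii) There are numbers $\xi_m\ge0$ and a matrix $S\ge0$ such that
$$K_m\le\xi_mI+S\quad(m=1,\dots,M),\qquad\sum_m\xi_m+\mathrm{Sp}\,S\le1. \tag{7}$$

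Condition (iii) is a semidefinite feasibility problem. It involves neither the output dimensions nor, in our coordinates, the state $\rho$.

As in Ref. [14], the proof lets different receivers measure different directions. To handle arbitrary weights we need a geometric lemma. A similar dimension count was used in Ref. [17] for trace-one qutrit POVMs.

**Lemma 2.** At every extreme point of $\mathcal W_M$, $M\ge1$, one of $W_1,\dots,W_M$ has rank at most one.

**Proof.** Suppose that all of them have rank at least two. We look for traceless symmetric matrices $\Delta_0,\dots,\Delta_M$, not all zero, such that $\Delta_m$ is supported on the range of $W_m$ and $\sum_{m=0}^M\Delta_m=0$. Then both tuples $(W_m\pm\eta\Delta_m)_{m\ge1}$ lie in $\mathcal W_M$ for small $\eta$, so the point is not extreme.

The traceless symmetric $3\times3$ matrices form a space of dimension five. Those supported on a given plane form a space of dimension two. Hence the $\Delta_m$ exist whenever three of $W_0,\dots,W_M$ have rank at least two. Two cases remain.

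If $M=2$ and $W_0$ has rank at most one, then $\mathrm{Sp}\,W_0\ge1$ and $W_0\le I$ force $W_0=\boldsymbol c\boldsymbol c^{\rm T}$ with $|\boldsymbol c|=1$. Both $W_1$ and $W_2$ then have range $\boldsymbol c^\perp$, and we take $\Delta_1=-\Delta_2\ne0$.

If $M=1$, every eigenvalue of $W_1$ is less than one. Thus $W_0>0$, and we take $\Delta_1=-\Delta_0\ne0$. ∎

**Proof of Theorem 1.** We divide the proof into three steps.

*Step 1: (i) implies (ii).* Consider a broadcast that has, besides its $M$ outputs, a classical register with accuracy matrix $\chi_0$. We show by induction on $M$ that
$$\sum_{m=0}^M\mathrm{Sp}(W_m\chi_m)\le1\quad\text{on }\mathcal W_M. \tag{8}$$
For $M=0$ this is (2).

Let $M\ge1$. The left-hand side is affine in $(W_1,\dots,W_M)$, so it suffices to treat an extreme point. By Lemma 2 we may relabel the receivers so that $W_M=\boldsymbol a\boldsymbol a^{\rm T}$.

Measure $X_{\boldsymbol a}$ on output $M$, and append the result to the register. The other outputs keep their marginal channels. By Lemma 1(a) and (b), the enlarged register satisfies
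$$\chi_0'\ge\chi_0,\qquad \boldsymbol a\cdot\chi_0'\boldsymbol a\ge\boldsymbol a\cdot\chi_M\boldsymbol a .$$
Therefore
$$\mathrm{Sp}(W_0\chi_0)+\mathrm{Sp}(W_M\chi_M)\le\mathrm{Sp}[(W_0+W_M)\chi_0'] .$$
Since $W_0+W_M=I-\sum_{m=1}^{M-1}W_m$, the induction hypothesis for the new broadcast gives (8). Taking a trivial register gives (ii).

*Step 2: (ii) implies (iii).* The tuples of symmetric matrices that satisfy (7) for some $\xi_m\ge0$ and $S\ge0$ form a closed convex set $\mathcal C$. Suppose that $(K_m)\notin\mathcal C$. Then there are symmetric matrices $W_m$, not all zero, with
$$\sum_m\mathrm{Sp}(W_mK_m)>h\equiv\sup_{(K'_m)\in\mathcal C}\sum_m\mathrm{Sp}(W_mK'_m).$$
Finiteness of $h$ forces $W_m\ge0$, and then
$$h=\max\Big\{\mathrm{Sp}\,W_1,\dots,\mathrm{Sp}\,W_M,\ \lambda_{\max}\Big(\sum_mW_m\Big)\Big\}>0 .$$
The tuple $(W_m/h)$ lies in $\mathcal W_M$ and violates (ii).

*Step 3: (iii) implies (i).* Diagonalize $S=\sum_is_i\boldsymbol n_i\boldsymbol n_i^{\rm T}$, and use the following announced mixture. With probability $\xi_m$, forward the qubit to receiver $m$. With probability $s_i$, measure $L_{\boldsymbol n_i}$. Otherwise discard the qubit. Lemma 1 gives $\chi_m=\xi_mI+S$. ∎

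For two receivers the criterion takes a familiar form.

**Theorem 2** (*two receivers*). Let $d=2$ and $0\le K_1,K_2\le I$. A broadcast with $\chi_1\ge K_1$ and $\chi_2\ge K_2$ exists if and only if
$$\chi_A+\chi_B-\chi_A\chi_B\cos^2\theta\le1 \tag{9}$$
for all unit vectors $\boldsymbol n_A,\boldsymbol n_B$. Here $\chi_A=K_1(\boldsymbol n_A)$, $\chi_B=K_2(\boldsymbol n_B)$ and $\cos\theta=\boldsymbol n_A\cdot\boldsymbol n_B$.

Inequality (9) is relation (1) written in terms of accuracies.

**Proof.** We first show that condition (ii) is equivalent to
$$\boldsymbol x\cdot K_1\boldsymbol x+\boldsymbol y\cdot K_2\boldsymbol y\le1\quad\text{for all orthonormal }\boldsymbol x,\boldsymbol y. \tag{10}$$
This is a special case of (ii). Conversely, take $(W_1,W_2)\in\mathcal W_2$ and add $(1-\mathrm{Sp}\,W_m)W_0/\mathrm{Sp}\,W_0$ to each $W_m$. This does not decrease the sum in (ii), and it moves the pair to the face of $\mathcal W_2$ on which both traces equal one.

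At an extreme point of that face, Lemma 2 gives, say, $W_1=\boldsymbol x\boldsymbol x^{\rm T}$ with $|\boldsymbol x|=1$. Then $W_2$ is a mixture of matrices $\boldsymbol y\boldsymbol y^{\rm T}$ with unit vectors $\boldsymbol y\perp\boldsymbol x$. Hence (10) implies (ii).

Next, $\boldsymbol x\cdot K\boldsymbol x=\max_{\boldsymbol n}K(\boldsymbol n)(\boldsymbol n\cdot\boldsymbol x)^2$, the maximum being attained for $\boldsymbol n\parallel K\boldsymbol x$. Thus (10) says that
$$\big(u\sqrt{\chi_A}\,\boldsymbol n_A\cdot\boldsymbol x+w\sqrt{\chi_B}\,\boldsymbol n_B\cdot\boldsymbol y\big)^2\le1$$
for all $\boldsymbol n_A,\boldsymbol n_B$, all orthonormal $\boldsymbol x,\boldsymbol y$, and all $u^2+w^2=1$.

The maximum over $\boldsymbol x,\boldsymbol y$ is the squared trace norm of the $3\times2$ matrix $(u\sqrt{\chi_A}\,\boldsymbol n_A,\ w\sqrt{\chi_B}\,\boldsymbol n_B)$, namely
$$u^2\chi_A+w^2\chi_B+2|uw\sin\theta|\sqrt{\chi_A\chi_B}.$$
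This is at most one for all $u,w$ if and only if $(1-\chi_A)(1-\chi_B)\ge\chi_A\chi_B\sin^2\theta$, which is (9). ∎

Pairwise relations do not suffice for three receivers. For an orthonormal basis $\{\boldsymbol e_m\}$, the matrices $K_m=\boldsymbol e_m\boldsymbol e_m^{\rm T}/2$ satisfy (10) in pairs but violate (ii).

### B. $d$-level system

**Definition 3.** Let $\mu=\mu(\rho)\ge3$ be the solution of
$$\sum_{i=1}^{d-1}\frac{2p_i}{(\mu-1)p_i+(\mu-3)p_d}=1. \tag{11}$$

Each term decreases with $\mu$ and lies between $1/(\mu-2)$ and $2/(\mu-1)$. The solution therefore exists, is unique, and satisfies
$$d+1\le\mu\le2d-1 .$$
For $\rho=\hat I/d$ we have $\mu=d+1$.

**Theorem 3** (*trade-off relation for $d$ levels*). Every broadcast satisfies
$$\sum_{m=1}^M\mathrm{Sp}\,\chi_m\le(d-1)\max\{M,\mu\}. \tag{12}$$

For $M\ge\mu$, equality is attained by a measurement in an eigenbasis of $\rho$. For $\rho=\hat I/d$ and $M\le d+1$, it is attained by forwarding.

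The optimal observables of one receiver need not commute with each other, so they cannot all be measured. We use only the fact that they commute with those of every other receiver. The symmetry of second moments that results from commutation also underlies the Nagaoka–Hayashi bound [5].

**Proof.** Put $\nu=\max\{M,\mu\}$, $q_{ij}=(p_i+p_j)/2$, and $F=\sum_m\mathrm{Sp}\,\chi_m$. Let $V$ be a Stinespring isometry of the broadcast. The vectors $v_k=V|k\rangle$ are orthonormal.

*Step 1: arrays.* For an array $y=(y_{ijk})_{i,j,k=1}^d$ of vectors in the dilation space, set $u_j(y)=\sum_ip_iy_{iji}$. Define a real linear form and two real symmetric bilinear forms by
$$B(y)=\mathrm{Re}\sum_j\langle v_j|u_j(y)\rangle,\qquad D(y,y')=\mathrm{Re}\sum_{ijk}q_{ij}p_k\langle y_{ijk}|y'_{ijk}\rangle,$$
$$T(y,y')=\mathrm{Re}\sum_j\langle u_j(y)|u_j(y')\rangle+\frac12\,\mathrm{Re}\sum_{ijk}p_jp_k\langle y_{ijk}-y_{ikj}|y'_{ijk}-y'_{ikj}\rangle .$$
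We write $D(y)=D(y,y)$, and likewise for other bilinear forms.

Let $X^m_\alpha$ be the maximizer in (4) for receiver $m$ and basis direction $\alpha$, acting on the dilation space. Define
$$Y^m_{ij}=\sum_\alpha\langle i|L_\alpha|j\rangle X^m_\alpha,\qquad y^m_{ijk}=Y^m_{ij}v_k .$$
Then $(Y^m_{ij})^\dagger=Y^m_{ji}$. Because the $L_\alpha$ are orthonormal and have zero mean,
$$\sum_{ij}q_{ij}(Y_{ij}^m)^\dagger Y_{ij}^m=\sum_\alpha(X_\alpha^m)^2,\qquad\sum_ip_iY^m_{ii}=0 .$$
Moreover, $B(y^m)=\sum_\alpha\mathrm{Re}\,\mathrm{tr}(\rho L_\alpha V^\dagger X^m_\alpha V)$. The two expressions in (5) now give
$$D(y^m)=B(y^m)=\mathrm{Sp}\,\chi_m. \tag{13}$$

*Step 2: a commutation identity.* Let $y_{ijk}=Y_{ij}v_k$ and $y'_{ijk}=Y'_{ij}v_k$, where $Y_{ij}^\dagger=Y_{ji}$ and $Y_{ij}'^\dagger=Y'_{ji}$. Suppose that every $Y_{ij}$ commutes with every $Y'_{i'j'}$. We claim that
$$T(y,y')=D(y,y'). \tag{14}$$
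Exchanging the two operators in $\langle v_k|Y_{ji}Y'_{i'j'}|v_{k'}\rangle$ gives
$$\mathrm{Re}\langle y_{ijk}|y'_{i'j'k'}\rangle=\mathrm{Re}\langle y_{jik'}|y'_{j'i'k}\rangle. \tag{15}$$
The second term of $T(y,y')$ equals
$$\mathrm{Re}\sum_{ijk}p_jp_k\langle y_{ijk}|y'_{ijk}\rangle-\mathrm{Re}\sum_{ijk}p_jp_k\langle y_{ijk}|y'_{ikj}\rangle .$$
By (15), $\mathrm{Re}\langle y_{ijk}|y'_{ijk}\rangle$ is symmetric in $i$ and $j$, so the first sum equals $D(y,y')$. Again by (15), $\mathrm{Re}\langle y_{ijk}|y'_{ikj}\rangle=\mathrm{Re}\langle y_{jij}|y'_{kik}\rangle$. The second sum is therefore $\mathrm{Re}\sum_i\langle u_i(y)|u_i(y')\rangle$, and it cancels the first term of $T$. This proves (14).

*Step 3: bounds on $T$.* In Appendix A we show that every array satisfies
$$T(y)\le\nu D(y). \tag{16}$$
In the other direction, the Cauchy–Schwarz inequality gives
$$T(y)\ge\sum_j\|u_j(y)\|^2\ge B(y)^2/d .$$

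We sharpen this for the average $\bar y=M^{-1}\sum_my^m$, which has $b\equiv B(\bar y)=F/M$. Let $e_{ijk}=\delta_{ij}v_k$ be the array of the family $Y_{ij}=\delta_{ij}\hat I$, which commutes with everything. By (14) and $\sum_ip_iY_{ii}^m=0$,
$$T(e,\bar y)=D(e,\bar y)=0,\qquad T(e)=D(e)=1,\qquad B(e)=1 .$$
Hence $T(\bar y)+c^2=T(\bar y+ce)\ge(b+c)^2/d$ for all real $c$. Choosing $c=b/(d-1)$, we obtain
$$T(\bar y)\ge\frac{F^2}{M^2(d-1)}. \tag{17}$$

*Step 4: combining the receivers.* Let $Z=T-D$. By (14), $Z(y^m,y^{m'})=0$ for $m\ne m'$. Thus $\sum_mZ(y^m)=M^2Z(\bar y)$, and
$$\sum_mZ(y^m-\bar y)=M(M-1)Z(\bar y).$$
By (13), $F=MD(\bar y)+\sum_mD(y^m-\bar y)$. Applying (16) first to the differences and then to $\bar y$, we find
$$\begin{aligned}
(\nu-1)F&\ge M(\nu-1)D(\bar y)+M(M-1)Z(\bar y)\\
&=M(\nu-M)D(\bar y)+M(M-1)T(\bar y)\\
&\ge\frac{M^2(\nu-1)}{\nu}\,T(\bar y).
\end{aligned}$$
With (17) this gives $F\ge F^2/[\nu(d-1)]$, which is (12). ∎

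At the maximally mixed state, Theorem 3 accounts for all constraints on the mean accuracies.

**Theorem 4** (*exact region of mean accuracies*). Let $\rho=\hat I/d$ and $\kappa_1,\dots,\kappa_M\ge0$. A broadcast with $\bar\chi_m\ge\kappa_m$ for every $m$ exists if and only if every sum of at most $d+1$ of the $\kappa_m$ is at most one. In that case one can achieve $\chi_m\ge\kappa_mI$.

**Proof.** Necessity is Theorem 3, applied to subsets of receivers.

For sufficiency, we first note that some POVM has $\chi=I/(d+1)$. A basis measurement has $\mathrm{Sp}\,\chi=d-1$. The Haar average of its accuracy matrix is a multiple of $I$, because the adjoint representation of $\mathrm{SU}(d)$ is irreducible. By Carathéodory's theorem, a finite mixture has the same average.

Order the $\kappa_m$ decreasingly, appending zeros if $M\le d$. Perform this POVM with probability $(d+1)\kappa_{d+1}$. For $m\le d$, forward the system to receiver $m$ with probability $\kappa_m-\kappa_{d+1}$. These probabilities sum to $\sum_{m\le d+1}\kappa_m\le1$, and Lemma 1 gives $\chi_m\ge\kappa_mI$. ∎

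For two receivers the same region is valid at every state.

**Theorem 5** (*two receivers, arbitrary state*). For every $d$ and $\rho$, any two receivers satisfy
$$\bar\chi_1+\bar\chi_2\le1. \tag{18}$$

**Proof.** Fix $i<j$. Put $c=p_i+p_j$ and $\rho_{ij}=(p_i|i\rangle\langle i|+p_j|j\rangle\langle j|)/c$. The directions $L$ supported on the span of $|i\rangle$ and $|j\rangle$ form a three-dimensional subspace. The map $L\mapsto\sqrt c\,L$ identifies it isometrically with the directions of the qubit state $\rho_{ij}$.

We have $\Lambda_m(\rho)\ge c\,\Lambda_m(\rho_{ij})$. Substituting $X'=\sqrt c\,X$ in (4) shows that the restriction of $\chi_m$ to this subspace is at most the accuracy matrix of the broadcast restricted to that qubit.

Choose an orthonormal basis of the subspace consisting of two off-diagonal directions $\boldsymbol x,\boldsymbol y$ and the diagonal direction $\boldsymbol z$. Let
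$$W_{ij}=\boldsymbol x\boldsymbol x^{\rm T}+\boldsymbol y\boldsymbol y^{\rm T}+c\,\boldsymbol z\boldsymbol z^{\rm T}.$$
Theorem 1(ii), with both weights equal to $W_{ij}/(2+c)$, gives
$$\mathrm{Sp}[W_{ij}(\chi_1+\chi_2)]\le2+p_i+p_j .$$

For a diagonal direction $L_{\boldsymbol a}=\sum_kl_k|k\rangle\langle k|$, we have $c(\boldsymbol z\cdot\boldsymbol a)^2=p_ip_j(l_i-l_j)^2$. The sum of these terms over $i<j$ is the variance $|\boldsymbol a|^2$. The off-diagonal directions of all pairs form an orthonormal basis of the remaining space. Hence $\sum_{i<j}W_{ij}=I$, and summing over pairs gives
$$\mathrm{Sp}(\chi_1+\chi_2)\le d(d-1)+(d-1)=d^2-1 . \qquad ∎$$

The dependence on the state in Theorem 3 cannot be removed.

**Theorem 6** (*optimality of the thresholds*). Let $d\ge3$.

(a) If $\rho\ne\hat I/d$, some broadcast to $d+1$ receivers violates (3).

(b) For every $M\le2d-2$, there are a full-rank state and a broadcast with $\sum_m\mathrm{Sp}\,\chi_m>M(d-1)$.

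The proof is given in Appendix B. Part (a) shows that a random choice between forwarding and measuring is not optimal at any nonuniform state with $d\ge3$, since every such mixture obeys (3).

## V. Applications

### A. Measurement accuracy and back-action

Consider a measurement with an arbitrary post-measurement system. Let $\chi_0$ be the accuracy matrix of its outcome, and $\chi_1$ that of the outcome together with this system. The difference $R=\chi_1-\chi_0$ is the average quantum Fisher information that remains in the conditional states. Reference [9] proves $R\le I-\chi_0$.

**Theorem 7** (*accuracy and back-action*). For a qubit in any full-rank state,
$$R\le(1-\mathrm{Sp}\,\chi_0)\,I. \tag{19}$$
For any $d$ and $\rho=\hat I/d$,
$$\mathrm{Sp}\,R\le d^2-1-(d+1)\,\mathrm{Sp}\,\chi_0. \tag{20}$$
Equality is possible for every attainable $\chi_0$ in (19), and for every attainable value of $\mathrm{Sp}\,\chi_0$ in (20).

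**Proof.** Inequality (19) is (8) with $M=1$ and $W_1=\boldsymbol n\boldsymbol n^{\rm T}$, for all unit vectors $\boldsymbol n$. For (20), copy the outcome to $d$ further receivers and apply (3).

For equality in (19), write $\chi_0=\sum_is_i\boldsymbol n_i\boldsymbol n_i^{\rm T}$. Measure $L_{\boldsymbol n_i}$ with probability $s_i$, and otherwise leave the system untouched. For equality in (20), measure in a basis with probability $\mathrm{Sp}\,\chi_0/(d-1)$, and otherwise leave the system untouched. ∎

Thus information gained about one direction of a qubit lowers the remaining information in every direction. At the maximally mixed state of $d$ levels, the total loss is at least $d+1$ times the gain, whereas the bound of Ref. [9] gives the factor one.

### B. No-cloning inequality

**Definition 4** (*cloning parameter*). Let $C_m$ be the average of the error $\varepsilon(\boldsymbol n)$ of receiver $m$ over all unit vectors. Equivalently, $C_m=\mathrm{Sp}(\chi_m^{-1})/(d^2-1)-1$, with $C_m=\infty$ if $\chi_m$ is singular.

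**Theorem 8** (*sharp no-cloning inequality*). For every $d$ and $\rho$, any two receivers with finite cloning parameters satisfy
$$C_1C_2\ge1. \tag{21}$$
Equality holds if and only if $\chi_1=\xi I$ and $\chi_2=(1-\xi)I$ with $0<\xi<1$, and every such pair occurs. For $\rho=\hat I/d$, any $d+1$ receivers satisfy
$$\sum_{m=1}^{d+1}\frac1{1+C_m}\le1 .$$

**Proof.** The inequality between arithmetic and harmonic means gives $1/(1+C_m)\le\bar\chi_m$. For finite $C_m$, equality holds exactly when $\chi_m$ is a multiple of $I$. Now use (18) and (3), noting that $1/(1+C_1)+1/(1+C_2)\le1$ is equivalent to (21). Forwarding with probabilities $\xi$ and $1-\xi$ gives equality. ∎

The parameters $C_{\rm P}$ and $C_{\rm Q}$ of Ref. [1] are defined through particular measurements on qubit outputs. By Lemma 1(a), they are at least $C_1$ and $C_2$. Hence $C_{\rm P}C_{\rm Q}\ge1$, and the earlier bound $2/3$ is never attained. Our optimal machine needs one extra output level for the announcement, so we do not claim that the constant 1 is optimal when the outputs are restricted to qubits.

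### C. Quantum state tomography with a shared system

When a system is shared symmetrically among $M$ receivers, each marginal channel approaches a measure-and-prepare channel as $M\to\infty$ [18,19]. For the accuracy, the classical bound already holds exactly at finite $M$.

**Corollary 1.** If $M\ge\mu(\rho)$ receivers have the same marginal channel, its accuracy matrix obeys $\mathrm{Sp}\,\chi\le d-1$. For a qubit and $M\ge3$, this matrix is the accuracy matrix of a POVM.

**Proof.** The first statement is (12). The second follows from Lemma 1(c) and (d). ∎

Suppose that one such receiver stores the outputs of $N$ independent runs and measures them collectively. By the quantum Cramér–Rao inequality [15], any locally unbiased estimator of $\boldsymbol a$ has total variance at least
$$\frac{\mathrm{Sp}\,\chi^{-1}}{N}\ge\frac{(d+1)^2(d-1)}{N}.$$
This is the bound that (2) imposes on tomography by single-copy measurements.

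## VI. Summary and Discussion

We have treated simultaneous measurement, back-action and cloning as instances of one problem, the sharing of accuracy among the outputs of a channel. For a qubit, Theorem 1 solves this problem at the level of matrices, for every full-rank state and any number of receivers. The relations of Ref. [1] follow from it, and for two receivers Theorem 2 shows that relation (1) is complete.

For $d$ levels, Theorem 3 extends the Gill–Massar inequality to quantum outputs. It gives the exact region of mean accuracies at the maximally mixed state, and Theorem 5 gives that region for two receivers at every state. The number of receivers needed to enforce the Gill–Massar bound on average is exactly $d+1$ at the maximally mixed state, and exactly $2d-1$ in the worst case.

Two questions remain open for $d\ge3$. Our results there concern traces, and the region of matrices has not been determined. Also, for a nonuniform state and $3\le M<\mu$, we have an upper bound on the total accuracy but not its exact maximum.

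## Appendix A: Proof of inequality (16)

Let $\nu\ge\mu$. We split the entries of the array into groups that are not coupled by $T$ or $D$.

The entries $y_{ijj}$ with $i\ne j$ do not occur in $T$, and they contribute nonnegatively to $D$.

Next let $i,j,k$ be distinct. This requires $d\ge3$, and hence $\nu\ge4$. The pair $y_{ijk},y_{ikj}$ contributes $p_jp_k\|y_{ijk}-y_{ikj}\|^2$ to $T$. Since $q_{ij}\ge p_j/2$ and $q_{ik}\ge p_k/2$,
$$\begin{aligned}
p_jp_k\|y_{ijk}-y_{ikj}\|^2&\le2p_jp_k\big(\|y_{ijk}\|^2+\|y_{ikj}\|^2\big)\\
&\le4\big(q_{ij}p_k\|y_{ijk}\|^2+q_{ik}p_j\|y_{ikj}\|^2\big).
\end{aligned}$$
This is at most $\nu$ times the contribution of the pair to $D$.

The remaining entries form one group for each $j$, consisting of $g=y_{jjj}$, $a_i=y_{iji}$ and $b_i=y_{iij}$ with $i\ne j$. With all sums over $i\ne j$, the group contributes
$$T_j=\Big\|p_jg+\sum_ip_ia_i\Big\|^2+\sum_ip_ip_j\|a_i-b_i\|^2,$$
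$$D_j=p_j^2\|g\|^2+\sum_i\big(q_{ij}p_i\|a_i\|^2+p_ip_j\|b_i\|^2\big).$$
Put $w_i=q_{ij}-p_j/(\nu-1)$, which is positive because $\nu\ge3$. The Cauchy–Schwarz inequality gives
$$\|a_i-b_i\|^2\le\frac\nu{\nu-1}\|a_i\|^2+\nu\|b_i\|^2,$$
$$\Big\|p_jg+\sum_ip_ia_i\Big\|^2\le\Big(1+\sum_i\frac{p_i}{w_i}\Big)\Big(p_j^2\|g\|^2+\sum_ip_iw_i\|a_i\|^2\Big).$$
These two bounds yield $T_j\le\nu D_j$, provided that $\sum_{i\ne j}p_i/w_i\le\nu-1$. To check this condition, write
$$\frac1{\nu-1}\sum_{i\ne j}\frac{p_i}{w_i}=\sum_{i=1}^d\frac{2p_i}{(\nu-1)p_i+(\nu-3)p_j}-\frac1{\nu-2}.$$
The right-hand side is largest for the smallest $p_j$, that is, for $j=d$. There it is at most one, by (11) and $\nu\ge\mu$. Summing over all groups proves (16). ∎

## Appendix B: Proof of Theorem 6

For $0<f_i\le1$, consider the instrument with Kraus operators
$$A_0=\sum_i\sqrt{f_i}\,|i\rangle\langle i|,\qquad A_i=\sqrt{1-f_i}\,|i\rangle\langle i|\quad(i=1,\dots,d).$$
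The outcome is told to every receiver. After outcome 0, the system is also sent to receiver 1.

To compute the traces, extend (4) to all Hermitian $L$. The additional direction $L=\hat I$ contributes exactly one. We may then use the orthonormal basis consisting of $|i\rangle\langle i|/\sqrt{p_i}$ and, for $i<j$,
$$\frac{|i\rangle\langle j|+|j\rangle\langle i|}{\sqrt{p_i+p_j}},\qquad\frac{\mathrm i\,(|i\rangle\langle j|-|j\rangle\langle i|)}{\sqrt{p_i+p_j}} .$$
For a diagonal output state with eigenvalues $\omega_l$ and an output change $\Delta$, the maximum in (4) is $\sum_{ll'}2|\Delta_{ll'}|^2/(\omega_l+\omega_{l'})$, summed over the support. This gives
$$1+\mathrm{Sp}\,\chi_1=d+2\sum_{i<j}\frac{(p_i+p_j)f_if_j}{p_if_i+p_jf_j},$$
$$1+\mathrm{Sp}\,\chi_m=d-\sum_if_i+\frac{\sum_ip_if_i^2}{\sum_ip_if_i}\qquad(m\ge2).$$
The excess $G=\sum_m\mathrm{Sp}\,\chi_m-M(d-1)$ is therefore
$$G=2\sum_{i<j}\frac{(p_i+p_j)f_if_j}{p_if_i+p_jf_j}-(M-1)\Big[\sum_if_i-\frac{\sum_ip_if_i^2}{\sum_ip_if_i}\Big].$$

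(a) Let $M=d+1$ and $\bar p=(1-p_1)/(d-1)$. At $f_1=\dots=f_d=1$ we have $G=0$. By concavity of $x\mapsto x/(p_1+x)$,
$$\frac{\partial G}{\partial f_1}=\sum_{i=2}^d\frac{2p_i}{p_1+p_i}-d(1-p_1)\le(1-p_1)\Big(\frac2{p_1+\bar p}-d\Big).$$
Since $d\ge3$ and $p_1>1/d$,
$$p_1+\bar p=\frac{1+(d-2)p_1}{d-1}>\frac2d .$$
The derivative is thus negative, and lowering $f_1$ slightly makes $G>0$.

(b) Take $p_1=\dots=p_{d-1}$, $f_1=\dots=f_{d-1}=\eta$ and $f_d=1$. Let $p_d\to0$ and then $\eta\to0$. Each of the $d-1$ fractions with $j=d$ in the first sum tends to one, and the other fractions tend to zero. The bracket tends to one. Hence $G\to2d-1-M$, which is positive for $M\le2d-2$. ∎
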